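\documentclass[runningheads,a4paper]{llncs}

\usepackage[USenglish]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\trans}{\mathbf{P}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\scheduler}{\mathfrak{S}}
\newcommand{\Next}{\mathord{\bigcirc}}
\newcommand{\Eventually}{\Diamond}
\newcommand{\Until}{\mathbin{\mathcal{U}}}
\newcommand{\yes}{\mathsf{in}}
\newcommand{\no}{\mathsf{out}}
\newcommand{\blank}{\mathord{\sqcup}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\same}{\mathit{same}}
\newcommand{\answer}[2]{\langle #1,#2\rangle}

\begin{document}
\mainmatter

\title{Schedulers as Invariants:\\
An Elementary Undecidability Proof for PHL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Schedulers as Invariants}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
Probabilistic Hyper Logic (PHL) relates the executions of a Markov decision
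process (MDP) under one or more schedulers. Dimitrova, Finkbeiner, and Torfah
showed that its model checking problem is undecidable, using the corresponding
theorem for the emptiness of probabilistic B\"uchi automata. We give a short
proof that starts from the halting problem and involves no calculation with
probabilities. An MDP produces a random word, and the scheduler answers whether
this word belongs to a set of its choice. A formula with two universal path
quantifiers says that the set is an inductive invariant proving that a Turing
machine never halts. The MDP is the same for all instances, and the argument
applies to randomized and deterministic schedulers alike.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 2020, Dimitrova, Finkbeiner, and Torfah introduced the logic PHL for
hyperproperties of Markov decision processes~\cite{DFT20}. It adds scheduler
quantifiers and a probabilistic operator to HyperCTL$^*$~\cite{CFKMRS14}, and
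its applications range from information flow to planning. The basic result
about PHL is that model checking is undecidable~\cite[Theorem~1]{DFT20}. This
is why the algorithms proposed with the logic are approximate or bounded.

The original proof translates a probabilistic B\"uchi automaton into an MDP and
a formula. The translation is short, but it leaves the substantial work to the
theorem that emptiness of such automata is undecidable~\cite{BBG08}. That
theorem in turn rests on the undecidability of a gap problem for probabilistic
finite automata~\cite{MHC03}, which requires a careful analysis of acceptance
probabilities.

In this paper, we prove the undecidability of PHL directly from the halting
problem. A machine runs forever exactly when some set of configurations
contains the initial one, contains no halting one, and is closed under steps.
We let a scheduler choose this set. The MDP writes down a random word and then
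moves to a state $\yes$ or $\no$, as selected by the scheduler. Each of the
three conditions on the set concerns at most two words, so a violation is
visible on two paths. The formula
\[
\exists\sigma.\ \forall\pi:\sigma.\ \forall\pi':\sigma.\ \neg\bad(\pi,\pi')
\]
asks for a scheduler without violations. Its correctness comes down to the
observation that a sequence of answers that begins with $\yes$ and ends with
$\no$ must switch somewhere.

Section~\ref{sec:undecidability} contains the proof, and the only external
result it uses is the undecidability of the halting problem. In
Appendix~\ref{sec:additional}, the same construction gives the undecidability
of the two fragments treated in the appendix of~\cite{DFT20}, and of a fragment
without path quantifiers.

\paragraph{Related work}
\'Abrah\'am et al.~\cite{ABBD20} also use probabilistic B\"uchi automata, to
show that HyperPCTL is undecidable on MDPs. Pontiggia et al.~\cite{PMACC25}
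obtain undecidability with a single probability constraint by a reduction from
the emptiness of probabilistic finite automata. Self-contained proofs for the
latter problem can be found in~\cite{Rote24}. A further route, outlined
in~\cite{DFT20}, leads through HyperLTL synthesis. Its undecidability is
derived in~\cite{FHLST18} from distributed synthesis~\cite{PR90} and,
following~\cite{FH16}, from Post's correspondence problem. Our proof needs none
of these intermediate problems.

The closest precedent for our argument is the work of Berwanger and van den
Bogaard on consensus game acceptors~\cite{BvdB15}, a special case of team games
with imperfect information~\cite{PR79}. There, two players each read a finite
word and make one yes-or-no decision, and the requirement to agree carries a
decision along a chain of related words. They prove undecidability via domino
systems and context-sensitive languages. We borrow the idea of propagating a
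single decision. The comparison of successive configurations on two executions
appears in~\cite{PR90}, the view of a Turing machine as a rewriting system is
due to Post~\cite{Post47}, and inductive invariants are
classical~\cite{Floyd67}. Our contribution is to combine these ideas into a
reduction that PHL expresses directly.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Markov Decision Processes and PHL}

We recall the part of the definitions of~\cite{DFT20} that we need. Our MDP has
a finite set $S$ of states, a single initial state $s_0$, and a finite set
$\Act$ of actions. For every state $s$ and action $d$, the successor state is
drawn from a distribution $\trans(s,d,\cdot)$. The atomic propositions are the
states themselves, that is, $\AP=S$ and the label of $s$ is $\{s\}$.

A \emph{scheduler} $\scheduler$ maps each history $s_0d_0\ldots d_{i-1}s_i$ to
a distribution on $\Act$. It is \emph{deterministic} if each of these
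distributions is concentrated on one action. A \emph{path of $\scheduler$} is a
sequence $s_0s_1\ldots$ for which there are actions $d_0,d_1,\ldots$ with
\[
\scheduler(s_0d_0\ldots d_{i-1}s_i)(d_i)>0
\quad\text{and}\quad
\trans(s_i,d_i,s_{i+1})>0
\qquad\text{for all } i\geq 0.
\]

Let $\psi$ be an LTL formula over the propositions $s_\pi$ and $s_{\pi'}$,
where $s\in S$. It is evaluated on two paths in lockstep, with $s_\pi$ meaning
that the first path is currently in $s$, and $s_{\pi'}$ that the second one is.
The operators $\Next$, $\Eventually$, and $\Until$ are next, eventually, and
(strong) until. The PHL formula
$\exists\sigma.\,\forall\pi:\sigma.\,\forall\pi':\sigma.\,\psi$ holds in the
MDP if there is a scheduler such that every pair of its paths satisfies $\psi$.
The \emph{model checking problem} is to decide whether $M\models\Phi$, given a
finite MDP $M$ and a closed PHL formula $\Phi$.

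\subsection{Turing Machines}

Fix a deterministic Turing machine $T$ for which it is undecidable whether $T$
halts on a given input $w$, for example a universal machine~\cite{HU79}. It has
states $Q$, initial state $q_0$, halting state $h\neq q_0$, and tape alphabet
$\Gamma$ with blank symbol~$\blank$. The tape is infinite to the right. The
head starts on the first cell and never moves off the left end.

Let $A=Q\uplus\Gamma$. We record the instructions of $T$ as a finite set $R$ of
\emph{rules}, which are pairs of equally long words over $A$. An instruction
that reads $a$ in state $q\neq h$, writes $b$, and enters $q'$ contributes
\[
\begin{array}{ll}
(qa,\ bq') & \quad\text{if it moves right,}\\
(cqa,\ q'cb)\ \text{ for each } c\in\Gamma & \quad\text{if it moves left.}
\end{array}
\]
We write $u\ell v\to urv$ whenever $(\ell,r)\in R$ and $u,v\in A^*$. The
\emph{start words} for an input $w$ are the words $q_0w\blank^n$ with
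$n\geq 0$. Then
\begin{equation}\label{eq:halting}
\begin{array}{c}
T \text{ halts on } w \text{ if and only if there is a chain }
x_0\to x_1\to\cdots\to x_k\\
\text{such that } x_0 \text{ is a start word and } x_k \text{ contains } h.
\end{array}
\end{equation}
Indeed, read $uqv$, for $u,v\in\Gamma^*$, as the configuration with state $q$,
tape $uv\blank^\omega$, and the head on cell $|u|+1$. Applying a rule to such a
word executes one step of~$T$. Conversely, the first $k$ steps of $T$ read only
the first $k$ cells, so the rules reproduce them from $q_0w\blank^k$.

\section{Undecidability of PHL Model Checking}\label{sec:undecidability}

\begin{theorem}\label{thm:main}
Model checking MDPs against PHL formulas is undecidable. This holds already for
one fixed MDP and formulas
$\exists\sigma.\,\forall\pi:\sigma.\,\forall\pi':\sigma.\,\psi$ with
quantifier-free $\psi$, whether $\sigma$ ranges over all schedulers or only
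over the deterministic ones.
\end{theorem}

\begin{proof}
We construct an MDP $M$ and, for each input $w$, a formula $\Phi_w$ such that
$M\models\Phi_w$ if and only if $T$ does not halt on $w$.

\smallskip\noindent\textbf{The MDP.}
\begin{itemize}
\item The actions are $\yes$ and $\no$, the states are $A\uplus\{\yes,\no\}$,
      and $s_0=\blank$.
\item From a state in $A$, action $d$ leads to a uniformly random state in
      $A\cup\{d\}$.
\item The states $\yes$ and $\no$ are absorbing under both actions.
\end{itemize}
For $x\in A^*$ and $d\in\{\yes,\no\}$, write $\answer{x}{d}$ for the sequence
$s_0\,x\,d^\omega$. We think of it as the answer $d$ to the question $x$. A
path that is not of this form stays in $A$ forever.

\emph{Every scheduler answers every question}: for each $x\in A^*$, at least
one of $\answer{x}{\yes}$ and $\answer{x}{\no}$ is a path of the scheduler.
This is because each action can lead to each letter, so the scheduler cannot
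prevent the prefix $s_0x$, and any action $d$ it then takes can lead to the
state $d$.

\smallskip\noindent\textbf{The formula.}
For a word $z=z_0\ldots z_{m-1}$ over $A$, let
$[z]_\pi=\bigwedge_{i<m}\Next^i(z_i)_\pi$, which says that $\pi$ spells $z$
from the current position. Let $\same=\bigvee_{a\in A}(a_\pi\wedge a_{\pi'})$,
and define
\begin{align*}
\mathit{start} &= [q_0w]_\pi\wedge\Next^{|w|+1}(\blank_\pi\Until\no_\pi),\\
\mathit{halt} &= \Eventually h_\pi\wedge\Eventually\yes_\pi,\\
\mathit{step} &= \same\Until\bigvee_{(\ell,r)\in R}
  \Big([\ell]_\pi\wedge[r]_{\pi'}\wedge
  \Next^{|\ell|}\big(\same\Until(\yes_\pi\wedge\no_{\pi'})\big)\Big),\\
\bad(\pi,\pi') &= \Next(\mathit{start}\vee\mathit{halt}\vee\mathit{step}).
\end{align*}
The outer $\Next$ skips $s_0$. In $\mathit{step}$, the two until operators read
a common prefix $u$ and a common suffix $v$, so this formula describes exactly
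the pairs
\[
\begin{array}{lllll}
s_0\quad & u\quad & \ell\quad & v\quad & \yes^\omega\\
s_0 & u & r & v & \no^\omega
\end{array}
\qquad\text{with } (\ell,r)\in R.
\]
Hence a pair $(\rho,\rho')$ of paths satisfies $\bad$ if and only if one of the
following holds:
\begin{itemize}
\item[(a)] $\rho=\answer{x}{\no}$ for a start word $x$;
\item[(b)] $\rho=\answer{x}{\yes}$ for a word $x$ that contains $h$;
\item[(c)] $\rho=\answer{x}{\yes}$ and $\rho'=\answer{y}{\no}$ for words
           $x\to y$.
\end{itemize}
The formula
\[
\Phi_w=\exists\sigma.\ \forall\pi:\sigma.\ \forall\pi':\sigma.\
\neg\bad(\pi,\pi')
\]
is computable from $w$. It remains to check the equivalence claimed above.

\smallskip
($\Rightarrow$) Suppose that $T$ halts on $w$, and take a chain
$x_0\to\cdots\to x_k$ as in~\eqref{eq:halting}. Given any scheduler, choose one
of its paths $\answer{x_i}{d_i}$ for each $i$. If $d_0=\no$, we have case~(a).
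If $d_k=\yes$, we have case~(b). Otherwise $d_i=\yes$ and $d_{i+1}=\no$ for
some $i$, which is case~(c). Thus $M\not\models\Phi_w$.

\smallskip
($\Leftarrow$) Suppose that $T$ does not halt on $w$. Let $X$ be the set of
words reachable from start words in zero or more steps of $\to$. Let
$\scheduler_X$ be the deterministic scheduler that chooses $\yes$ after the
states $s_0x$ if $x\in X$, and chooses $\no$ in all other situations. If
$\answer{x}{d}$ is a path of $\scheduler_X$, then $d=\yes$ exactly when
$x\in X$. The set $X$ contains the start words, has no word containing $h$
by~\eqref{eq:halting}, and is closed under $\to$. These three facts exclude
(a), (b), and (c), respectively. Thus $M\models\Phi_w$.

\smallskip
The first direction applies to every scheduler and the second produces a
deterministic one, so the equivalence holds for both ranges of $\sigma$.
\qed
\end{proof}

The proof depends only on which transitions of $M$ have positive probability.
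It also uses a different kind of formula from the proof in~\cite{DFT20}, where
a single scheduler is constrained by an $\exists\pi\forall\pi'$ formula
together with a probability bound. That particular shape is not part of the
theorem, and we make no claim about it. The two-scheduler fragments that
motivate the algorithms of~\cite{DFT20} are covered in
Appendix~\ref{sec:additional}.

\section{Conclusion}\label{sec:conclusion}

We derived the undecidability of PHL model checking from the halting problem,
by reading a scheduler as a candidate inductive invariant. The argument needs
two things: a scheduler can classify finite words arbitrarily, and a formula
can compare its answers on two words that differ by a local rewriting step. A
decidable restriction of the logic or of the schedulers has to limit at least
one of them.

\begin{thebibliography}{99}

\bibitem{ABBD20}
E.~\'Abrah\'am, E.~Bartocci, B.~Bonakdarpour, and O.~Dobe.
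\newblock Probabilistic hyperproperties with nondeterminism.
\newblock In {\em ATVA 2020}. arXiv:2005.06115.

\bibitem{BBG08}
C.~Baier, N.~Bertrand, and M.~Gr\"o{\ss}er.
\newblock On decision problems for probabilistic B\"uchi automata.
\newblock In {\em FoSSaCS 2008}, volume 4962 of {\em LNCS}, 2008.

\bibitem{BvdB15}
D.~Berwanger and M.~van~den Bogaard.
\newblock Consensus game acceptors and iterated transductions.
\newblock arXiv:1501.07131. Preliminary version in {\em DLT 2015}.

\bibitem{CFKMRS14}
M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe, and
C.~S\'anchez.
\newblock Temporal logics for hyperproperties.
\newblock In {\em POST 2014}, volume 8414 of {\em LNCS}, 2014.

\bibitem{DFT20}
R.~Dimitrova, B.~Finkbeiner, and H.~Torfah.
\newblock Probabilistic hyperproperties of Markov decision processes.
\newblock In {\em ATVA 2020}. Full version: arXiv:2005.03362.

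\bibitem{FH16}
B.~Finkbeiner and C.~Hahn.
\newblock Deciding hyperproperties.
\newblock In {\em CONCUR 2016}. arXiv:1606.07047.

\bibitem{FHLST18}
B.~Finkbeiner, C.~Hahn, P.~Lukert, M.~Stenger, and L.~Tentrup.
\newblock Synthesizing reactive systems from hyperproperties.
\newblock In {\em CAV 2018}, volume 10981 of {\em LNCS}, 2018.

\bibitem{Floyd67}
R.~W. Floyd.
\newblock Assigning meanings to programs.
\newblock In {\em Mathematical Aspects of Computer Science}. AMS, 1967.

\bibitem{HU79}
J.~E. Hopcroft and J.~D. Ullman.
\newblock {\em Introduction to Automata Theory, Languages, and Computation}.
\newblock Addison-Wesley, 1979.

\bibitem{MHC03}
O.~Madani, S.~Hanks, and A.~Condon.
\newblock On the undecidability of probabilistic planning and related
stochastic optimization problems.
\newblock {\em Artif. Intell.}, 147(1--2):5--34, 2003.

\bibitem{PR79}
G.~L. Peterson and J.~H. Reif.
\newblock Multiple-person alternation.
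\newblock In {\em FOCS 1979}.

\bibitem{PR90}
A.~Pnueli and R.~Rosner.
\newblock Distributed reactive systems are hard to synthesize.
\newblock In {\em FOCS 1990}.

\bibitem{PMACC25}
F.~Pontiggia, F.~Mac\'ak, R.~Andriushchenko, M.~Chiari, and M.~\v{C}e\v{s}ka.
\newblock Decentralized planning using probabilistic hyperproperties.
\newblock In {\em AAMAS 2025}. arXiv:2502.13621.

\bibitem{Post47}
E.~L. Post.
\newblock Recursive unsolvability of a problem of Thue.
\newblock {\em J. Symb. Log.}, 12(1):1--11, 1947.

\bibitem{Rote24}
G.~Rote.
\newblock Probabilistic finite automaton emptiness is undecidable.
\newblock arXiv:2405.03035, 2024.

\end{thebibliography}

\appendix
\section{Undecidability for Two Schedulers}\label{sec:additional}

In the fragments studied in~\cite{DFT20}, each scheduler variable carries only
one path variable. The quantifier $\forall\pi_j:\sigma_j$ ranges over the paths
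of the scheduler assigned to $\sigma_j$. The term $\prob(\varphi)$ is the
probability of the LTL formula $\varphi$ when each scheduler controls its own
independent copy of the MDP, with $s_{\sigma_j}$ referring to the $j$th copy.
Items (i) and (ii) below are the additional results
of~\cite[Appendix~B]{DFT20}, here for a fixed MDP. Item (iii) is a qualitative
counterpart of the result of~\cite{PMACC25}.

\begin{theorem}\label{thm:two}
For the MDP $M$ of Theorem~\ref{thm:main}, model checking is undecidable for
each of the following classes of formulas, where $\psi$ is a quantifier-free
safety property:
\begin{itemize}
\item[(i)] $\exists\sigma_1\exists\sigma_2.\
  \big((\forall\pi_1:\sigma_1.\,\forall\pi_2:\sigma_2.\ \psi)
  \wedge\prob(\varphi)\geq c\big)$;
\item[(ii)] $\forall\sigma_1\forall\sigma_2.\
  \big((\forall\pi_1:\sigma_1.\,\forall\pi_2:\sigma_2.\ \psi)
  \rightarrow\prob(\varphi)\geq c\big)$;
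\item[(iii)] $\exists\sigma_1\exists\sigma_2.\ \prob(\varphi)\leq 0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\beta=\bad(\pi_1,\pi_2)\vee\bad(\pi_2,\pi_1)$ and $\psi=\neg\beta$. The
formula $\beta$ is built from propositions using only $\wedge$, $\vee$,
$\Next$, $\Eventually$, and $\Until$. By structural induction, whenever it
holds, some finite prefix already forces it to hold. Hence $\psi$ is a safety
property. Let $\varphi$ be $\beta$ with each index $\pi_j$ replaced by
$\sigma_j$.

If $T$ does not halt on $w$, assign $\scheduler_X$ to both variables. As in
Theorem~\ref{thm:main}, no pair of paths satisfies $\beta$. In particular,
$\prob(\varphi)=0$.

If $T$ halts on $w$, take a chain $x_0\to\cdots\to x_k$ as
in~\eqref{eq:halting}. We have $k\geq 1$, since $q_0\neq h$. Given any two
schedulers, choose a path $\rho_i=\answer{x_i}{d_i}$ of the first for even $i$
and of the second for odd $i$. By the same three cases as before, $\bad$ holds
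for $(\rho_0,\rho_1)$, for $(\rho_k,\rho_{k-1})$, or for some
$(\rho_i,\rho_{i+1})$. Each of these pairs contains one path of each scheduler,
so some pair of paths satisfies $\beta$. Both paths reach an absorbing state
after finitely many steps, and therefore each has positive probability. By
independence, $\prob(\varphi)>0$.

Consequently, (i) with $c=0$ and (iii) hold if and only if $T$ does not halt
on~$w$. With $c=2$, the conclusion of the implication in (ii) is always false,
so (ii) holds if and only if $T$ halts on $w$.
\qed
\end{proof}

\end{document}
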